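# A sharp equivariant form of Vershik's genericity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vershik proved that a generic metric on a countable set has the Urysohn space as its completion. We determine exactly which free actions of virtually nilpotent groups have this property for invariant metrics. We do the same for regular actions of acylindrically hyperbolic groups. We also determine which virtually abelian groups carry even one left-invariant metric with Urysohn completion. In particular, we prove Doucha's conjecture that an abelian group of finite exponent greater than 2 carries none.

## 1. Introduction

Let $\mathbb U$ be the Urysohn space and $\mathbb{QU}$ the rational Urysohn space. Let $\mathcal R$ be the cone of pseudometrics on $\mathbb N$, with the topology of pointwise convergence. A metric is *universal* if its completion is isometric to $\mathbb U$. Vershik's main theorem [V, Theorems 1 and 3] says that the universal metrics form a dense $G_\delta$ set $\mathcal M\subset\mathcal R$.

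Let a countable group $G$ act freely on $\mathbb N$. Write $\mathcal R^G$ for the closed cone of invariant pseudometrics, and put $\mathcal M^G=\mathcal M\cap\mathcal R^G$. The action has **property (V)** if the $G_\delta$ set $\mathcal M^G$ is dense in $\mathcal R^G$. Vershik's theorem is the case $G=1$.

An infinite group has (V) if its left regular action does. An abelian group is *Boolean* if it has exponent 2, and *unbounded* if it has no finite exponent.

### Previous results

- Cameron and Vershik [CV] showed that $\mathbb Z$ and the countably infinite Boolean group act regularly on $\mathbb{QU}$. They showed that abelian groups of exponent 3 have no universal invariant metric.
- Niemiec [N] showed that his universal valued abelian group of finite exponent $N$ is a Urysohn space only for $N=2$. Codenotti and Lupini [CL] identified that group with the generic completion of $\bigoplus_{\mathbb N}\mathbb Z/N$. These results do not exclude other metrics.
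- Doucha [D, Theorem 0.1] proved (V) for every countable unbounded abelian group. Referring to Niemiec's open problems, he conjectured that no bounded non-Boolean abelian group has an invariant metric isometric to $\mathbb{QU}$ [D, end of §2].
- A group $Q$ is *mixed identity free* (MIF) if no nontrivial element of any $Q*F_n$ is killed by all retractions onto $Q$. For countable MIF groups, Jarnevic, Osin and Oyakawa [JOO, Theorem 1.5] proved the analogue of (V) for integer-valued metrics.

### New results

A group is *ICC* if all its nontrivial conjugacy classes are infinite.

**Theorem A.** *Let $G$ be a countable virtually nilpotent group, or more generally a countable group with no nontrivial ICC quotient. A free action of $G$ on $\mathbb N$ has (V) if and only if one of the following holds:*

1. *it has infinitely many orbits;*
2. *it is transitive, and $G$ is Boolean, unbounded abelian, or a generalized dihedral group $A\rtimes\{\pm1\}$ with $A$ unbounded abelian.*

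The main new tool is a rigidity theorem. Let $\mathbb U_r$ be the Urysohn space of diameter $r$, with $\mathbb U_\infty=\mathbb U$.

**Theorem B.** *Let $V$ be an abelian group with an invariant metric, isometric to $\mathbb U_r$ for some $0<r\le\infty$. If $T_1,\dots,T_n$ are isometric automorphisms of $V$ and $T_1+\dots+T_n=\mathrm{id}$, then some $T_j=\mathrm{id}$.*

*In particular, if $V$ has finite exponent, then it is Boolean. Hence Doucha's conjecture is true.*

Let $\Delta=\Delta(G)$ be the normal subgroup of elements with finite conjugacy class. Suppose $G$ is virtually abelian and $\Delta$ is abelian. Then $\Delta$ has finite index and is its own centralizer, so $G/\Delta$ is a finite subgroup of $\operatorname{Aut}\Delta$.

**Theorem C.** *Let $G$ be a countably infinite virtually abelian group. Put $A=\Delta$ and $K=G/A$. The following are equivalent:*

1. *$G$ has a universal left-invariant metric.*
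2. *$G$ acts freely and transitively by isometries on $\mathbb{QU}$.*
3. *The following three conditions hold.*
   - **(C1)** *$A$ is abelian.*
   - **(C2)** *Every $s\in G$ acting on $A$ as $-1$ satisfies $s^2=1$.*
   - **(C3)** *Let $k_1,\dots,k_m$ represent the elements of $K$ up to sign. Put $\Lambda=\mathbb F_2$ if $A$ is Boolean, and $\Lambda=\mathbb Z$ otherwise. Every nontrivial $\Lambda$-linear combination of the $k_i$ has infinite image in $A$.*

For example, exactly 12 of the 17 wallpaper groups act regularly on $\mathbb{QU}$. Five contain a rotation $\omega$ of order 3 and fail because $1+\omega+\omega^2=0$. The other point groups lie in the symmetry group of the square, whose four elements up to sign are linearly independent.

For arbitrary groups, consider the condition

> **(I)** Every conjugate in $G$ of an element $n\in\Delta$ equals $n$ or $n^{-1}$.

**Theorem D.** *Let $G$ be a countably infinite group.*

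1. *If $G$ has (V), then (I) holds, and either $G$ is virtually abelian or $G/\Delta$ is an infinite ICC group.*
2. *If $G/\Delta$ is MIF, then $G$ has (V) if and only if (I) holds.*
3. *Every countable acylindrically hyperbolic group acts regularly on $\mathbb{QU}$. It has (V) if and only if (I) holds; here $\Delta$ is its maximal finite normal subgroup.*

The positive abelian cases are due to [CV, D], and the case of infinitely many orbits is a routine Katětov construction. The case $\Delta=1$ of D(2) is the real-valued counterpart of [JOO]. The new content is Theorem B, the necessity statements beyond the cases cited above, and the non-abelian constructions with $\Delta\ne1$.

## 2. Preliminaries

A function $f$ on a metric space is *Katětov* if
$$|f(a)-f(b)|\le d(a,b)\le f(a)+f(b).$$
If $f$ is Katětov on a nonempty finite subset $F$, then
$$\hat f(x)=\min_{a\in F}\bigl(f(a)+d(a,x)\bigr)\tag{1}$$
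is a Katětov extension to the whole space [K]. A point $y$ *realizes* $f$ if $d(y,a)=f(a)$ for $a\in F$.

We use these standard facts.

- The space $\mathbb U_r$ is connected. It realizes every Katětov function $f\le r$ on a finite subset.
- The space $\mathbb{QU}$ is the unique countable rational metric space realizing all positive rational Katětov functions on finite subsets. Its completion is $\mathbb U$.
- *Neumann's lemma* [Ne]: no group is a finite union of cosets of subgroups of infinite index.

Left-invariant pseudometrics on $G$ correspond to *seminorms* by $d(g,h)=\ell(g^{-1}h)$. Metrics correspond to *norms*. Call $\ell$ *balanced* if
$$d(x,nx)=\ell(x^{-1}nx)=\ell(n)\qquad(x\in G,\ n\in\Delta).$$
The balanced seminorms form a closed cone $\mathcal B(G)$.

**Lemma 1.** *Suppose $G$ acts isometrically on $\mathbb U$ and a finite union of orbits is dense. Then every orbit of every finite-index subgroup is dense, and $x\mapsto d(x,nx)$ is constant for each $n\in\Delta$. In particular, universal norms are balanced.*

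*Proof.* Two orbit closures of an isometric action are equal or disjoint. Finitely many orbit closures of a finite-index subgroup cover the connected space $\mathbb U$, so there is only one. The continuous function $d(x,nx)$ is invariant under the centralizer of $n$, which has finite index. ∎

**Lemma 2.** *All seminorms on $G$ are balanced if and only if (I) holds. In that case the centralizer $C_G(\Delta)$ has finite index.*

*Proof.* Condition (I) clearly suffices. If it fails at $n$, give $n^{\pm1}$ norm 1 and all other nonidentity elements norm 2. This norm is not balanced.

Assume (I), and let $\Phi=G/C_G(\Delta)\le\operatorname{Aut}\Delta$. If all elements of $\Delta$ have square 1, then $\Phi=1$. Otherwise fix $c\in\Delta$ with $c^2\ne1$. Its stabilizer in $\Phi$ has index at most 2.

Let $\alpha\ne1$ belong to this stabilizer. If $\alpha$ moves $x$, then it moves $xc$. Hence $x^{-1}c=(xc)^{-1}$, so $x$ conjugates $c$ to $c^{-1}$. If $\alpha$ moves $x$ and fixes $x'$, then it moves $xx'$, so $x'$ centralizes $c$. Thus $\alpha$ fixes $C_\Delta(c)$ and inverts every other element. This determines $\alpha$, so $|\Phi|\le4$. ∎

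## 3. Proof of Theorem B

Write $|x|=d(x,0)$. Suppose no $T_j$ is the identity, and put $S_j=T_j^{-1}$.

The fixed set of $S_j$ is a proper closed subgroup of a connected group, so it is nowhere dense. We may therefore choose $b$ such that $\rho=|b|<r/2$ and $b_j:=S_jb\ne b$ for all $j$. Note that $|b_j|=\rho$. Put $\eta=\min_j|b-b_j|$, and choose $t>0$ with
$$(2n+2)t<\min(\eta,\rho).$$
Every distance prescribed below is less than $2\rho$, hence less than $r$.

We construct $z_1,\dots,z_n$, with partial sums $s_m=z_1+\dots+z_m$, such that
$$|z_m|=t,\qquad |z_m-b|=\rho-t,\qquad |s_m-b_j|=\rho+mt\quad(1\le j\le n).\tag{2}$$
The last equation holds for $s_0=0$. Given $s_{m-1}$, put $c_j=b_j-s_{m-1}$. Then
$$|c_j|=\rho+(m-1)t,\qquad |c_j-b|\ge\eta-(m-1)t\ge(m+1)t.$$
The function $f(0)=t$, $f(b)=\rho-t$ is Katětov. Its extension (1) satisfies
$$\hat f(c_j)=\min\{t+|c_j|,\ \rho-t+|c_j-b|\}=\rho+mt.$$
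Let $z_m$ realize $\hat f$ on $\{0,b,c_1,\dots,c_n\}$. Since $z_m-c_j=s_m-b_j$, this gives (2).

Now put $a_j=S_jz_j$ and $p=s_n=\sum_jT_ja_j$. Then $|a_j|=t$ and $|a_j-b_j|=\rho-t$, so
$$|p-a_j|\ge|p-b_j|-|a_j-b_j|=(n+1)t.$$
Equality holds because $|p|\le nt$.

The constant function $t$ on $\{a_1,\dots,a_n\}$ is Katětov, since $0$ realizes it. Applying (1) again, we find $y$ with
$$|y-a_j|=t\quad(1\le j\le n),\qquad |y-p|=(n+2)t.$$
But $y-p=\sum_jT_j(y-a_j)$ has norm at most $nt$, a contradiction. This last step generalizes the exponent 3 argument of [CV].

If $V$ has finite exponent $N$, take $n=N-1$ and every $T_j=-\mathrm{id}$. We obtain $-\mathrm{id}=\mathrm{id}$. The completion of an abelian group of exponent $N$ with an invariant metric again has exponent $N$, so Doucha's conjecture follows. ∎

## 4. Constructing universal metrics

The first lemma is the standard inductive construction, as in [CV, D].

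**Lemma 3.** *Let $\mathcal K\subset\mathcal R$ be closed, and let $\mathcal P\subset\mathcal K$ be a dense set of rational-valued metrics. Assume:*

> **(Ext)** *For every $d\in\mathcal P$, finite $F\neq\varnothing$ and Katětov $f:F\to\mathbb Q_{>0}$, some $\tilde d\in\mathcal P$ agrees with $d$ on $F$ and has a point realizing $f$.*

*Then the metrics isometric to $\mathbb{QU}$ are dense in $\mathcal K$.*

*Proof.* Fix $d_0\in\mathcal P$ and a finite set $F_0$. Enumerate all functions $f_j:E_j\to\mathbb Q_{>0}$ with nonempty finite domain.

At step $j$, put $F=F_{j-1}\cup E_j$. If $f_j$ is Katětov for $d_{j-1}$, extend it to $F$ by (1). Use (Ext) to obtain $d_j$ and a realizing point $y$, and put $F_j=F\cup\{y\}$. Otherwise put $d_j=d_{j-1}$ and $F_j=F$.

Every distance eventually stabilizes. The limit lies in $\mathcal K$, agrees with $d_0$ on $F_0$, and has the property characterizing $\mathbb{QU}$. ∎

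**Proposition 4.** *Every free action with infinitely many orbits has (V).*

*Proof.* Let $\mathcal P$ consist of the invariant rational-valued metrics. It is dense, since $d$ is the limit of the metrics equal to $(\lceil qd\rceil+1)/q$ off the diagonal.

To check (Ext), choose $y\notin GF$. Attach each point $gy$ to $GF$ by edges $\{gy,ga\}$ of length $f(a)$, for $a\in F$. Since $f$ is Katětov, passing through a new point never shortens a path. The path metric on $GF\cup Gy$ is therefore invariant and rational-valued, extends $d|_{GF}$, and realizes $f$ at $y$. Truncate it at a large integer $L$, and give all remaining pairs of distinct points distance $L$. ∎

### Transfer by retractions

Now consider the regular action of a group $G$ in which $C_G(\Delta)$ has finite index. Call a norm *discrete* if its balls are finite and its values lie in $\frac1q\mathbb Z$ for some $q$. Let $\mathcal P$ be the set of balanced discrete norms.

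This set is dense in $\mathcal B(G)$. Indeed, take any norm $\lambda_0$ with finite balls and a transversal $T$ of $C_G(\Delta)$. The norm $\lambda(g)=\sum_{t\in T}\lambda_0(t^{-1}gt)$ is balanced and has finite balls. For $\ell\in\mathcal B(G)$, the norms $\lceil q\ell+\lambda\rceil/q$ belong to $\mathcal P$ and converge to $\ell$.

To verify (Ext) for $\ell\in\mathcal P$, $F$ and $f$, we will construct a group $G'\ge G$, an element $y\in G'$ and a discrete norm $\ell'$ such that:

- **(a)** $\ell'|_G=\ell$, and $\ell'(a^{-1}y)=f(a)$ for $a\in F$;
- **(b)** for every finite subset of $G'$, some retraction $\pi:G'\to G$ is injective on it.

Given these, take $\pi$ injective on a ball $\{\ell'\le L\}$, and define
$$\ell_\pi(g)=\min\{\ell'(u):\pi(u)=g\}.$$
This is a discrete norm, and $\ell_\pi(\pi u)=\ell'(u)$ on that ball. For large $L$, its metric agrees with $d$ on $F$, and $\pi(y)$ realizes $f$. It remains to check:

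- **(c)** $\ell_\pi$ is balanced when $L$ is large.

By Lemma 3, conditions (a)–(c) imply that the norms isometric to $\mathbb{QU}$ are dense in $\mathcal B(G)$.

**Proposition 5.** *Suppose $Q=G/\Delta$ is MIF, and either (I) holds or $\Delta$ is finite. Then the norms isometric to $\mathbb{QU}$ are dense in $\mathcal B(G)$.*

*Proof.* In both cases $e=[G:C_G(\Delta)]$ is finite. Let
$$G'=\langle G,y\mid yn=ny\ \ (n\in\Delta)\rangle,$$
so that $G'/\Delta=Q*\langle y\rangle$.

(a) Let $\ell'$ be the weighted word norm in which $g\in G$ costs $\ell(g)$ and $(a^{-1}y)^{\pm1}$ costs $f(a)$. It is discrete.

Represent a given element by a cheapest word and, subject to that, one with fewest letters involving $y$. Merge consecutive letters from $G$. There are two possible kinds of pinch in this HNN extension.

- A subword $(a^{-1}y)\,n\,(y^{-1}b)$ with $n\in\Delta$ equals $a^{-1}nb$. Here
$$\ell(a^{-1}nb)\le d(a,b)+d(b,nb)\le f(a)+f(b)+\ell(n).$$
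- A subword $(y^{-1}a)\,g\,(b^{-1}y)$ with $n=agb^{-1}\in\Delta$ equals $n$. Here
$$\ell(n)=d(b,nb)=d(b,ag)\le f(a)+f(b)+\ell(g).$$

Either could be removed without increasing the cost, so neither occurs.

By Britton's lemma, the chosen word for an element of $G$ contains no $y$. Thus $\ell'|_G=\ell$. The chosen word for $a^{-1}y$ has the form $g(b^{-1}y)n$, with $n\in\Delta$ and $ag=n^{-1}b$. Hence $d(a,b)\le\ell(g)+\ell(n)$, and the cost is at least $f(b)+d(a,b)\ge f(a)$.

(b) For each $g\in G$, the assignment $y\mapsto g^e$ defines a retraction. We need one that kills none of finitely many given nontrivial elements.

Those in $\Delta$ are fixed. The others have nontrivial images in $Q*\langle y\rangle$, and substituting $y^e$ for $y$ gives nontrivial words $w_1,\dots,w_k$. With new variables $x_i$, the iterated commutator of the elements $x_i^{-1}w_ix_i$ is nontrivial in $Q*F_{k+1}$. Since $Q$ is MIF, some retraction does not kill it, and therefore kills no $w_i$. Take $g$ to be a lift of the image of $y$.

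(c) This is automatic under (I). If $\Delta$ is finite, take $L\ge\max_\Delta\ell$, so that $\ell_\pi=\ell$ on $\Delta$. ∎

## 5. Proof of Theorem C

The implication (2)⇒(1) is clear.

### Necessity: (1)⇒(3)

By Lemma 1, the metric on $A$ is bi-invariant, and a finite-index abelian subgroup of $A$ is dense in $\mathbb U$. Multiplication on $A$ is continuous, so (C1) holds. Thus $\mathbb U$ is the abelian group obtained by completing $A$, and each $k\in K$ extends to an isometric automorphism of it.

An element $g\in G$ with image $k\in K$ acts on $\mathbb U$ by $x\mapsto kx+g\cdot0$. This holds on $A$, and hence everywhere by continuity. If $k=-1$, then $g^2$ acts trivially, so $g^2=1$. This proves (C2).

Suppose a nontrivial combination in (C3) has finite image. Its continuous extension to the connected group $\mathbb U$ also has finite image, so it is zero. Write the combination as $U_0+\dots+U_n$, where each term is some $\pm k_i$ and no two terms cancel. Necessarily $n\ge1$. The automorphisms $T_j=-U_0^{-1}U_j$, for $1\le j\le n$, sum to the identity, and none equals it. This contradicts Theorem B.

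### Sufficiency: (3)⇒(2)

**Proposition 6.** *Under (C1)–(C3), the norms isometric to $\mathbb{QU}$ are dense in $\mathcal B(G)$.*

*Proof.* Let $M$ be the abelian group generated by symbols $[k]$, for $k\in K$, with relations $[k]+[k']=0$ whenever $k'=-k$ in $\operatorname{Aut}A$. It is the free $\Lambda$-module on $[k_1],\dots,[k_m]$. Let $G$ act on $M$ through $k[k']=[kk']$, and put
$$G'=M\rtimes G,\qquad A'=M\times A,\qquad y=[1]\in M.$$
The subgroup $A'$ is abelian and normal, with quotient $K$. Write $\bar u\in K$ for the image of $u\in G'$. By (C2) and the definition of $M$,
$$\bar\sigma=-1\ \Longrightarrow\ \sigma^2=1\text{ and }\sigma\text{ inverts }A'.\tag{3}$$
This includes the Boolean case, where $-1=1$.

**Condition (b).** Each $\mu\in M$ determines an endomorphism $\phi_\mu$ of $A$, via $[k]\mapsto k$. For $x\in A$, the map $\pi_x(\mu,g)=\phi_\mu(x)g$ is a retraction.

For a fixed nontrivial $(\mu,g)$, the set of $x$ with $\pi_x(\mu,g)=1$ is empty or is a coset of $\ker\phi_\mu$ with $\mu\ne0$. This kernel has infinite index by (C3). Neumann's lemma gives (b).

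**The norm $\ell'$ and condition (c).** Form a weighted multigraph on $G'$ with two kinds of edges:

- *old edges* $\{u,ug\}$ of length $\ell(g)$, for $g\in G\setminus\{1\}$;
- *new edges* $\{ua,uy\}$ of length $f(a)$, indexed by $(u,a)\in G'\times F$.

Call $uy$ the *tip* of the new edge. Left multiplication preserves this structure.

A *loop* is a walk from some $u$ to $\tau u$ with $\tau\in A'$. Call $\tau$ its *shift*. The following operations preserve the length and shift of a loop $P$:

- translation by an element of $A'$;
- *rotation*, which replaces $P=P_1P_2$ by $P_2(\tau P_1)$;
- *flipping*, which replaces $P$ by the reverse of $\sigma P$, where $\bar\sigma=-1$.

A *system from $u$ to $v$* consists of a main walk from $u$ to some $v_0$ and finitely many loops whose shifts have product $\tau$, where $v=\tau v_0$. Let $d'(u,v)$ be the least total length of such a system. Translating, reversing and concatenating walks shows that $d'$ is a left-invariant metric.

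Its norm $\ell'$ is discrete. Indeed, edge lengths are positive multiples of some $1/q$, and there are only finitely many walks of bounded length up to $A'$-translation.

For $\tau\in A'$, the distance $d'(u,\tau u)$ is the least length of a family of loops with total shift $\tau$. It does not depend on $u$. Since $\pi_x^{-1}(A)=A'$, condition (c) follows.

**Condition (a).** Call a traversal of a new edge *inward* if it goes towards the tip, and *outward* otherwise. Label it by the change in the $M$-coordinate. The label of $ua\to uy$ is $[\bar u]$, and that of the reverse traversal is $-[\bar u]$. Old edges do not change the $M$-coordinate.

*Claim.* If two traversals in a system have labels summing to zero, we can rearrange the system so that they form a subwalk $ua\to uy\to ub$. This preserves its endpoints, its length and its number of new traversals.

The hypothesis leaves two possibilities for the tips $w,w'$. Either the directions are opposite and $\bar w'=\bar w$, or the directions agree and $\bar w'=-\bar w$.

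Suppose first that the traversals lie in different walks. One of these is a loop $P$; let $w$ be the tip in the other walk. Flip $P$ if necessary to make the directions opposite. Rotate and translate $P$ so that it starts at $w$, with its marked traversal first if outward and last if inward. Insert $P$ into the other walk at $w$, translating the remainder of that walk by the shift of $P$. The two traversals now meet at their common tip.

Suppose next that they lie in one walk $P_1P_2P_3$, where $P_2$ runs from the first tip $w$ to the second tip $w'$.

- If the directions are opposite, $P_2$ is a loop, with shift $\tau$ say. Replace the walk by $P_1(\tau^{-1}P_3)$ and the separate loop $P_2$. The marked traversals are now consecutive in the former, or become consecutive after rotating the latter.
- If the directions agree, (3) shows that $\sigma=w'w^{-1}$ interchanges $w$ and $w'$. Replace $P_2$ by the reverse of $\sigma P_2$. This moves the marked traversal in $P_2$ to its other end and reverses its direction, as required.

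This proves the claim.

A subwalk $ua\to uy\to ub$ can be replaced by an old edge, or deleted if $a=b$. This does not increase length, since $d(a,b)\le f(a)+f(b)$.

In a system between $u,v\in G$, the labels sum to zero. Each label is, up to sign, a basis element of $M$, so they cancel in pairs. We can therefore remove all new edges. Each remaining loop can be translated into $G$. Its shift $\tau$ lies in $A$, and its length is at least $\ell(\tau)$ because $\ell$ is balanced. The total length is thus at least
$$d(u,v_0)+\sum_i\ell(\tau_i)\ge d(u,v).$$
Hence $\ell'|_G=\ell$.

Finally, in a system from $y$ to $a\in F$, the labels sum to $-[1]$. So some traversal has label $-[1]$. Regard the start of the main walk as the end of a fictitious inward traversal with tip $y$. The operations in the claim then make the main walk begin with an edge $y\to b$, for some $b\in F$. The rest is a system from $b$ to $a$, so the total length is at least $f(b)+d(b,a)\ge f(a)$. The edge $y\to a$ attains this bound, which proves (a). ∎

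## 6. Proof of Theorem D

### Part (1)

Suppose $G$ has (V). By Lemma 1, the closed cone $\mathcal B(G)$ contains all seminorms. By Lemma 2, (I) holds and $C_G(\Delta)$ has finite index.

If $\Delta$ has finite index, then so does the abelian group $\Delta\cap C_G(\Delta)$. Assume therefore that $\Delta$ has infinite index. Suppose, for a contradiction, that some $h\notin\Delta$ has finite conjugacy class modulo $\Delta$.

Choose a finite-index normal subgroup $H\le C_G(\Delta)$ of $G$ that centralizes $h$ modulo $\Delta$. The group $Z=H\cap\Delta$ is normal in $G$ and central in $H$. The formula
$$g^{-1}hg=h\chi(g)$$
defines a homomorphism $\chi:H\to Z$. Its kernel has infinite index because $h\notin\Delta$. We will use $\chi$ to find a nonempty open set of seminorms containing no universal norm.

**Step 1: thin sets.** Call a subset of $H$ *thin* if it is covered by finitely many cosets of infinite-index subgroups of $G$ and finitely many sets
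$$E=\{w\in H:\ w^{-1}=\alpha w\beta\,\psi(w)\},\tag{4}$$
where $\alpha,\beta\in G$ and $\psi:H\to Z$ is a homomorphism. We show that $H$ is not thin.

Suppose $H\subset C\cup E_1\cup\dots\cup E_r$, where $C$ is the union of the cosets. Choose $u_0,\dots,u_r\in H$ distinct modulo $\Delta$. For each $w\in H$, either some $u_iw$ lies in $C$, or two elements $u_iw,u_jw$ lie in the same $E_k$. In the latter case, dividing their equations gives
$$w^{-1}(u_i^{-1}u_j)w=\alpha u_iu_j^{-1}\alpha^{-1}\psi(u_iu_j^{-1}).$$
This confines $w$ to one coset of the centralizer of $u_i^{-1}u_j\notin\Delta$. Thus $H$, and hence $G$, is covered by finitely many cosets of infinite-index subgroups. This contradicts Neumann's lemma.

**Step 2: choosing $v$.** There is $v\in H\setminus\Delta$ such that
$$h^\epsilon\chi(v)\ne v^ih^{-\delta}v^j\tag{5}$$
for all $\epsilon,\delta\in\{0,1\}$ and $(i,j)\in\{(0,0),(\pm1,0),(\pm2,0),(0,\pm2)\}$.

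Indeed, each corresponding equality defines a thin set. For $(0,0)$ it confines $v$ to a coset of $\ker\chi$, and for $(\pm1,0)$ to a coset of $\Delta$. The remaining equalities have the form $v^{\pm2}=c\,\psi(v)$, where $c$ is constant and $\psi$ is $\chi$ or its conjugate by $h$. If such an equality has a solution, then $c\in H$, and it can be rewritten as $v^{-1}=v\,c^{\mp1}\psi(v)^{\mp1}$. This has the form (4).

Fix such a $v$, and put $z=\chi(v)$.

**Step 3: choosing $w$.** For $w\in H$, put $S=\{h,w,h^{-1}w\}^{\pm1}$ and
$$t_1=hzw,\qquad t_2=zw,\qquad t_3=w^{-1}hzw=hz\chi(w).$$
We can choose $w$ so that no $t_k$ equals
$$v^i\quad(|i|\le5)\qquad\text{or}\qquad v^isv^j\quad(s\in S,\ |i|+|j|\le2).\tag{6}$$
Again we check that each equality defines a thin set.

For $t_3$, an equality confines $w$ to a coset of $\Delta$ if its right side involves $w$, and to a coset of $\ker\chi$ otherwise.

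For $t_1$ and $t_2$, the left side is $h^\epsilon zw$. If the right side does not involve $w$, there is at most one solution. If it involves $w^{-1}$, the equality has the form (4). The remaining equalities are $h^\epsilon zw=v^ih^{-\delta}wv^j$, or equivalently
$$wv^jw^{-1}=h^\delta v^{-i}h^\epsilon z.$$
If $v^j\notin\Delta$, this confines $w$ to a coset of an infinite-index centralizer. If $v^j\in\Delta$, then $j\in\{0,\pm2\}$ and $w$ commutes with $v^j$. In that case (5) excludes the equality.

**Step 4: the contradiction.** Let $\ell_0$ be the weighted word norm in which $v^{\pm1}$ cost 1, the elements of $S$ cost 3, and any element may be used at cost 6. Every word of cost less than 6 represents an element listed in (6). Hence $\ell_0(t_k)=6$.

By (V), there is a universal norm $\ell$ with
$$\ell(v)<\tfrac54,\qquad \ell(s)<\tfrac{13}4\quad(s\in S),\qquad \ell(t_k)>\tfrac{23}4\quad(k=1,2,3).$$
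The points $1,h,w$ have mutual distances less than $13/4$. Their distances to $p=hzw$ are $\ell(t_1),\ell(t_2),\ell(t_3)$. Put $\rho=13/8$. By (1), the completion $\mathbb U$ contains a point $y$ with
$$d(y,1)=d(y,h)=d(y,w)=\rho,\qquad d(y,p)>\rho+\tfrac{23}4.$$

For $x\in H$ we have $x^{-1}hzx=v^{-1}(x^{-1}hx)v$. Therefore
$$d(x,hzx)\le d(x,hx)+2\ell(v).$$
By Lemma 1, $H$ is dense, so this inequality holds for every $x\in\mathbb U$. Also $d(y,hy)\le d(y,h)+d(h,hy)=2\rho$. Consequently
$$d(y,p)\le d(y,hzy)+d(hzy,hzw)\le2\rho+2\ell(v)+\rho<\rho+\tfrac{23}4.$$
This contradiction proves part (1).

### Parts (2) and (3)

Part (2) follows from part (1), Lemma 2 and Proposition 5.

An acylindrically hyperbolic group has a maximal finite normal subgroup $N$, and $G/N$ is MIF [HO, §§2 and 5]. A MIF group is ICC, because a nontrivial element $c$ with finite conjugacy class would give a mixed identity $[c,x^m]=1$ for some $m\ge1$. Hence $\Delta=N$. Proposition 5 and part (2) now give part (3). ∎

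## 7. Proof of Theorem A

A nontrivial virtually nilpotent group has a nontrivial finite conjugacy class. Thus virtually nilpotent groups have no nontrivial ICC quotients.

Proposition 4 handles infinitely many orbits. Suppose there are finitely many. Then $G$ is infinite, and $\Delta\ne1$ because $G$ is not ICC.

If there are at least two orbits, fix $n\in\Delta\setminus\{1\}$. Give distinct points of the first orbit distance 1, and all other pairs of distinct points distance 2. For this metric and all nearby invariant metrics, $d(x,nx)$ is not constant. By Lemma 1 none of them is universal, so (V) fails.

Suppose the action is transitive and has (V). Theorem D(1) shows that $G$ is virtually abelian and satisfies (I). Theorem C gives (C1)–(C3). For $k\in K$, condition (I) says
$$A=\ker(k-1)\cup\ker(k+1).$$
A group is not a union of two proper subgroups, so $k=\pm1$.

Condition (C3) now says that $A$ is Boolean, or that $cA$ is infinite for every integer $c\ne0$. The latter means exactly that $A$ is unbounded. If $K=1$, then $G=A$. Otherwise $A$ is not Boolean, and (C2) gives $G=A\rtimes\{\pm1\}$.

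Conversely, each listed group has $\Delta=A$ and satisfies (I) and (C1)–(C3). Lemma 2 and Proposition 6 give (V). ∎

The classifications also settle the corresponding question for random metrics, extending [V, Theorem 6(1)].

**Corollary.** *A free action has (V) if and only if some fully supported Borel probability measure on $\mathcal R^G$ is concentrated on universal metrics. In that case a generic probability measure on $\mathcal R^G$ has both properties.*

*Proof.* The existence of such a measure forces $\mathcal M^G$ to be dense. Conversely, write $\mathcal M^G=\bigcap_iO_i$ with each $O_i$ open and dense. The conditions $\mu(O_i)>1-1/j$ are open and dense in the weak topology. So are the conditions $\mu(O)>0$, for $O$ in a countable base of nonempty open sets. Apply Baire's theorem. ∎

Two questions are not settled here. One is (V) for groups satisfying (I) whose quotient $G/\Delta$ is infinite ICC but not MIF. The other is whether a group such as the integer Heisenberg group, which fails (V) by Theorem A, has any universal left-invariant metric.
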